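\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\heading}[1]{\par\vskip0.7cm\noindent\textbf{#1}\par\nopagebreak\vskip0.3cm}
\newenvironment{statement}[1]{\par\vskip0.4cm\noindent\textbf{#1}\par\nopagebreak\vskip0.15cm\itshape}{\par\vskip0.3cm}
\newcommand{\pf}{\noindent\textbf{Proof.\ }}
\newcommand{\epf}{\ $\diamond$\par\vskip0.3cm}
\newcommand{\sgn}{\mathop{\mathrm{sign}}\nolimits}
\newcommand{\si}{\mathop{\mathrm{si}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\textbf{\Large On the loops with cobracket zero on orientable surfaces}
\end{center}

\heading{Abstract}

\noindent Turaev asked whether the powers of simple classes are the only free homotopy classes of loops with cobracket zero. Le Donne (J. Knot Theory Ramifications 17 (2008) 351) proved this in genus zero. In positive genus Chas (Topology 43 (2004) 543) found the further classes $a^ib^j$, where $a$ and $b$ are simple loops meeting once, and Chas and Kabiraj (arXiv:2610.17235) conjectured that there are no others. We prove this conjecture for every oriented surface. We also prove that, if $x$ is not a proper power and $p\geq 2$, no two terms of the cobracket of $x^p$ cancel. In particular the cobracket of $x^2$ computes the self-intersection number of $x$.

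\vskip0.4cm
\noindent MSC: primary 57K20, secondary 17B62, 20E05.

\vskip0.4cm
\noindent Keywords: Turaev cobracket; Simple closed curves; Self-intersection number.

\heading{1. Introduction.}

Let $\Sigma$ be a connected oriented surface, and let $Z(\Sigma)$ be the free abelian group on its non-trivial free homotopy classes of loops. Turaev's cobracket $\Delta$ [17] splits a loop at each of its double points. Together with Goldman's bracket [9], it turns $Z(\Sigma)$ into a Lie bialgebra.

The cobracket kills the powers of simple classes, and Turaev asked whether it kills any other class. Chas [4] showed that it does. Call $a,b$ a \emph{dual pair} if they are simple loops which meet only at their base point, where they cross. Then $\Delta(a^ib^j)=0$, although for $i,j\geq2$ this class is not a power of a simple class. A surface of genus zero has no dual pair, and there Le Donne [11] proved that only the powers of simple classes have cobracket zero.

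Later work detected simplicity from additional data. Cahn [2] replaced $\Delta$ with a finer operation. Chas and Krongold [6] used powers. On surfaces with boundary, for $x$ not a proper power, they showed that $\Delta(x^p)=0$ forces $x$ to be simple if $p\geq3$, and that the number of terms of $\Delta(x^p)$ determines the self-intersection number $\si(x)$ if $p\geq4$. For $p=2$ they gave computer evidence.

Recently Chas and Kabiraj [5] returned to $\Delta(x)$ itself. They proved that two double points of a geodesic whose terms cancel have equal angles and cut off loops of equal lengths. Guided by computer experiments on the one-holed torus, they proposed the conjecture that the examples of [4] are the only ones, on every surface.

We prove this conjecture, which gives the complete answer to Turaev's question:

\begin{flushleft}
\emph{On any oriented surface, a class has cobracket zero if and only if it is a power of a simple class, or the class of $a^ib^j$ for a dual pair $a,b$ and $i,j\geq2$.}
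\end{flushleft}

We also obtain the theorem of [6] in its optimal range, and for closed surfaces too:

\begin{flushleft}
\emph{On any oriented surface, if $x$ is not a proper power and $p\geq2$, then $\Delta(x^p)$ has exactly $2p^2\si(x)$ terms, counted with multiplicity.}
\end{flushleft}

The starting point is that two cancelling terms define a map from a closed surface of genus two to $\Sigma$, and that this map extends over a handlebody. In Section 4 this rules out cancellation for powers, and confines a non-simple class with cobracket zero to an embedded one-holed torus. Section 5 treats the one-holed torus by means of cyclic words.

\heading{2. Surfaces and groups}

Let $\varphi:S^1\to\Sigma$ be a generic loop, and let $\varphi_{ss'}$ be its restriction to the arc from $s$ to $s'$. The cobracket of its class $[\varphi]$ is
$$\Delta(\varphi)=\sum \sgn(s,s')\,[\varphi_{ss'}]\otimes[\varphi_{s's}].$$
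The sum runs over the ordered pairs $s\neq s'$ with $\varphi(s)=\varphi(s')$, the sign is the orientation of the two tangent vectors, and the trivial class counts as zero. The \emph{number of terms} $\|\Delta(\varphi)\|$ is the sum of the absolute values of the coefficients, after equal tensors have been collected. The number $\si(\varphi)$ is the least number of double points of a generic loop in $[\varphi]$. We identify classes of loops with conjugacy classes in $G=\pi_1(\Sigma)$.

If $G$ is abelian, every class is a power of a simple class and there is nothing to prove. Moreover, finitely many loops and homotopies always lie in a compact $\pi_1$-injective subsurface. So we assume that $\Sigma$ is compact and has a hyperbolic metric, with geodesic or empty boundary. Then $G$ acts freely on $\HH$ by hyperbolic isometries.

If $H\leq G$ is free of rank two, the convex core $\Sigma_H$ of $\HH/H$ is a pair of pants or a one-holed torus. An element of a free group is \emph{primitive} if it belongs to a basis; it is then primitive in every subgroup containing it. Besides standard facts on surfaces, for which see [7], we use the following results.

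\begin{itemize}
\item[(A)] A subgroup of $G$ generated by three elements is free. A subgroup generated by four elements is free, unless it equals $G$ and $\Sigma$ is closed of genus two. (A non-free subgroup is the group of a closed finite cover of $\Sigma$.)

\item[(B)] (Nielsen, see [7].) An automorphism of the free group of rank two is determined, up to inner automorphisms, by its action on homology. Every basis of the group of a one-holed torus is conjugate to a dual pair. In particular its primitive elements are simple.

\item[(C)] (Louder and Wilton [14, Theorem 1.16].) Let a free group $F$ be generated by an element $x$ and subgroups $H_1,\ldots,H_k$ of rank two. Suppose that $x^{n_i}\in H_i$, with $n_i\geq1$, is neither primitive nor a proper power in $H_i$. Then $\mathrm{rank}\,F+n_1+\cdots+n_k\leq k+2$. We need only $k=1$ and $k=2$, where the consequences we use go back to Baumslag [1] and Louder [13].

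\item[(D)] (See [12, Lemma 2.2].) Every epimorphism from the group of a closed orientable surface of genus two onto a free group of rank two is induced by identifying the surface with the boundary of a handlebody.

\item[(E)] (Handle addition, Przytycki [16] and Jaco [10].) Let $C$ be a simple closed curve on the boundary of a handlebody $W$ of genus two. If $\partial W\setminus C$ is incompressible in $W$, the manifold obtained by attaching a 2-handle along $C$ has incompressible boundary.
\end{itemize}

\heading{3. Axes and crossing elements}

In Sections 3 and 4, $x\in G$ is non-trivial and not a proper power. Its oriented axis is $A$ and its translation length is $\ell$.

We call $u\in G$ a \emph{crossing element} for $x$ if $uA$ meets $A$ transversally, at a point $P$. Let $\sgn(u)=\sgn(uA,A)$ be the sign of this intersection, and let $t(u)$ be the signed distance along $A$ from $u^{-1}P$ to $P$. Since $G$ acts freely, $t(u)$ is not a multiple of $\ell$. The element $x^mux^n$ is again a crossing element, with the same sign and with $t(x^mux^n)=t(u)+(m+n)\ell$.

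For $p\geq1$, let $\CC_p$ be a set of representatives, modulo conjugation by powers of $x$, of the crossing elements with $0<t(u)<p\ell$. The elements of $\CC_1$ correspond to the ordered pairs of crossing branches of the closed geodesic of $x$, the element $u$ being represented by a subloop of length $t(u)$. The geodesic has minimal self-intersection [8], so $\sharp\,\CC_p=2p\si(x)$.

Represent $x^p$ by $p$ parallel strands along the geodesic. The $p-1$ double points needed to join the strands contribute $\pm\sum_{i=1}^{p-1}([x^i]\otimes[x^{p-i}]-[x^{p-i}]\otimes[x^i])=0$. The other double points give the usual formula (compare [2], [5], [6])
\begin{equation}
\Delta(x^p)=p\sum_{u\in\CC_p}\sgn(u)\,[u]\otimes[u^{-1}x^p],
\end{equation}
in which no class is trivial. We say that $u,u'\in\CC_p$ \emph{cancel} if they give the same tensor with opposite signs.

Let $c\in G$ be non-trivial. The endpoints of its axis cut the circle at infinity into two open arcs, the \emph{sides} of $c$. We order each side so that $\xi<c\xi$. Let $B$ be the axis of a conjugate $x_B$ of $x$, going from $\xi^-$ to $\xi^+$. We say that $B$ \emph{winds around} $c$ if $\xi^-$ and $\xi^+$ lie on the same side of $c$ and $c\xi^-<\xi^+$.

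\begin{statement}{Lemma 1.}
The element $c$ is a crossing element for $x_B$ with $t(c)>0$ if and only if $B$ winds around $c$. Its sign then depends only on the side, and the two sides give opposite signs.
\end{statement}

\pf In the upper half-plane let $c(z)=\mu z$ with $\mu>1$. If $cB$ crosses $B$, then $\xi^-$ and $\xi^+$ lie on the same side. The reflection $z\mapsto-\bar z$ commutes with $c$, exchanges the sides and reverses signs, so we may assume $\xi^\pm>0$.

The semicircles $B$ and $cB$ cross if and only if $\mu\xi^-<\xi^+$ or $\mu\xi^+<\xi^-$. If they cross at $P$, then $P/\mu$ has smaller real part than $P$, so $t(c)>0$ exactly in the first case. In that case $cB$ passes from the inside of $B$ to the outside, which fixes the sign.\epf

\begin{statement}{Lemma 2.}
Let $\Sigma$ be a one-holed torus and let $[c]$ be a simple class, possibly that of the boundary. The part of $\Delta(x)$ with first factor $[c]$ is
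$$[c]\otimes\sum_B\pm[c^{-1}x_B].$$
Here $B$ runs over the $\langle c\rangle$-orbits of axes winding around $c$, and the sign is that of the side of $B$.
\end{statement}

\pf The statement does not depend on the metric. By the collar lemma we can choose the metric so that no closed geodesic is shorter than that of $c$.

The centralizer of $c$ is $\langle c\rangle$. By (1) and Lemma 1, it is therefore enough to show that $t(c)<\ell$ whenever $B$ winds around $c$. A crossing element $u$ is the translation by $t(u)$ along $B$, followed by the rotation about $P$ through the crossing angle $\theta$. So its trace has absolute value $2\cosh(t(u)/2)\cos(\theta/2)$; compare [5]. If $t(c)>\ell$, then $cx_B^{-1}$ is a crossing element with the same angle and with $0<t(cx_B^{-1})<t(c)$. Its geodesic is shorter than that of $c$, a contradiction.\epf

\heading{4. Handlebodies and one-holed tori}

\begin{statement}{Lemma 3.}
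Suppose that $u,u'\in\CC_p$ cancel. Then $u$ and $x^p$ lie in a free subgroup $H$ of rank two such that:
\begin{enumerate}
\item $H$ is the group of a handlebody $W$, and $x^p$ is represented by a non-separating simple closed curve $C\subset\partial W$;
\item $\Sigma_H$ is a one-holed torus;
\item $x^p$ is not a power of a primitive element of $H$.
\end{enumerate}
\end{statement}

\pf Write $x^p=uv=u'v'$. By hypothesis $u'=gug^{-1}$ and $v'=hvh^{-1}$ for some $g,h\in G$. Put $H=\langle u,v,g,h\rangle$. This group is not abelian, because $uA\neq A$.

Let $Y$ be a pair of pants with boundary loops $\mathsf u,\mathsf v,\mathsf{uv}$, and let $Y'$ be its mirror image, with boundary loops $\mathsf u',\mathsf v',\mathsf u'\mathsf v'$. The double $Y\cup Y'$ is a closed surface of genus two, with group
$$\Gamma=\langle\,\mathsf u,\mathsf v,\mathsf u',\mathsf v',\mathsf g,\mathsf h\mid \mathsf{uv}=\mathsf u'\mathsf v',\ \mathsf u'=\mathsf{gug}^{-1},\ \mathsf v'=\mathsf{hvh}^{-1}\,\rangle.$$
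There is an evident epimorphism $\psi:\Gamma\to H$. It sends the non-separating simple curve $C=\mathsf{uv}$ to $x^p$.

If $H$ is not free, then by (A) it equals $G$ and $\Sigma$ is closed of genus two. Surface groups are Hopfian, so $\psi$ is an isomorphism, and hence is induced by a homeomorphism. Then $x^p$ is simple, which is impossible since $uA$ crosses $A$. So $H$ is free. Its rank is two, because $\psi^*$ embeds its first rational cohomology as an isotropic subspace for the cup product of $Y\cup Y'$. Now (D) gives the first assertion.

The reflection of $Y$ in its three seams inverts $\mathsf u$ and $\mathsf v$, up to an inner automorphism. Extend it to the double and compose it with the mirror symmetry. The result $\iota$ is an orientation-preserving involution with six fixed points, that is, a hyperelliptic involution. In genus two this involution is unique up to isotopy and acts as $-1$ on homology [7]. It is therefore isotopic to the restriction of the standard half-turn of $W$. Thus $\iota$ induces an automorphism $\alpha$ of $H$ which acts as $-1$ on homology. After composing it with an inner automorphism, we have
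$$\alpha(u)=u'^{-1},\qquad \alpha(v)=u'v'^{-1}u'^{-1},\qquad\mbox{and so}\qquad \alpha(x^p)=x^{-p}.$$

Suppose that $\Sigma_H$ is a pair of pants. Its own reflection in the seams is an isometry acting as $-1$ on homology. By (B), $\alpha$ is then the conjugation by an orientation-reversing isometry of $\HH$. This isometry maps the lines $uA$ and $A$ to the lines $u'^{-1}A$ and $A$, reversing the direction of both. Hence
$$\sgn(uA,A)=-\sgn(u'^{-1}A,A)=-\sgn(A,u'A)=\sgn(u'A,A),$$
whereas $u$ and $u'$ have opposite signs. So $\Sigma_H$ is a one-holed torus.

Finally, $u\in H$ and $uA$ crosses $A$, so $A$ projects to a non-simple geodesic of $\Sigma_H$. The third assertion follows from (B).\epf

\begin{statement}{Lemma 4.}
If $p\geq2$, no two elements of $\CC_p$ cancel.
\end{statement}

\pf Suppose that two do, and take $H,W,C$ from Lemma 3. Let $H\cap\langle x\rangle=\langle x^m\rangle$ with $m\geq1$. In $H$, the element $x^m$ is neither a proper power nor, by Lemma 3, primitive. The group $\langle H,x\rangle$ is free by (A), and has rank at least two. So (C) gives $m=1$, and $C$ represents a proper power in $H$.

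The rest is a known argument on such curves; compare [3]. Attach a 2-handle to $W$ along $C$. The resulting manifold is bounded by a torus, and its group $H/\langle\!\langle x^p\rangle\!\rangle$ is a one-relator group with torsion. Such a group contains no $\mathbb Z^2$ [15], so the torus is compressible. By (E), some essential disc of $W$ is disjoint from $C$. Cutting along it leaves one or two solid tori, one of which contains $C$. So $x^p$ is a power of a primitive element of $H$, contrary to Lemma 3.\epf

We turn to $p=1$. Call a subgroup of $G$ \emph{admissible} if it is free of rank two, contains $x$ as a non-primitive element, and contains a crossing element for $x$.

\begin{statement}{Lemma 5.}
If $H$ and $H'$ are admissible, so is $J=\langle H,H'\rangle$.
\end{statement}

\pf If $J$ is free, it has rank two by (C), and $x$ is not primitive in $J$ because it is not primitive in $H$. By (A), it remains to exclude the case where $J=G$ and $\Sigma$ is closed of genus two.

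In that case $G$ is a quotient of the amalgam $\Lambda=H*_{\langle x\rangle}H'$. Let $\phi$ be the automorphism of $\Lambda$ which is the identity on $H$ and the conjugation by $x$ on $H'$. We first show that $\phi$ descends to $G$.

Let $R$ be the variety of the representations $\rho:\Lambda\to\SL$ with $\mathrm{tr}\,\rho(x)\neq\pm2$. Fix a matrix $X$ of trace different from $\pm2$. In the irreducible six-dimensional variety $\Hom(H',\SL)$, the equation $\mathrm{tr}\,\rho(x)=\mathrm{tr}\,X$ defines a proper subvariety. Evaluation at $x$ maps this subvariety equivariantly to the two-dimensional conjugacy class of $X$. So the representations of $H'$ with $\rho(x)=X$ form a set of dimension at most $3$. Restricting representations from $\Lambda$ to $H$, we get $\dim R\leq6+3=9$.

Let $\rho_0:G\to\SL$ be a lift of the Fuchsian representation; it is faithful. The variety $\Hom(G,\SL)$ is a fibre of a morphism $\SL^4\to\SL$, so its irreducible components have dimension at least $9$. Take one through $\rho_0$, regard it as a closed subvariety of $\Hom(\Lambda,\SL)$, and let $R_0$ be its intersection with $R$. By dimension, $R_0$ is an irreducible component of $R$.

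For $\rho\in R_0$ and $s\in\mathbb C$ put $X_s=(1-s)I+s\rho(x)$. This matrix commutes with $\rho(x)$. When it is invertible, let $\rho_s\in R$ be equal to $\rho$ on $H$ and to $X_s\rho X_s^{-1}$ on $H'$. These pairs $(\rho,s)$ form an irreducible variety. Its image in $R$ contains $R_0$, so it equals $R_0$. Taking $\rho=\rho_0$ and $s=1$, we see that $\rho_0\circ\phi$ factors through $G$. As $\rho_0$ is faithful on $G$, the map $\phi$ descends to an endomorphism of $G$. This endomorphism is onto, hence an automorphism.

It induces a homeomorphism $f$ of the circle at infinity, which sends the attracting fixed point of each $g$ to that of $\phi(g)$. In particular $f$ fixes the endpoints of $A$. Take crossing elements $h\in H$ and $h'\in H'$. A given side of $x$ contains an endpoint $\eta$ of $hA$ and an endpoint $\eta'$ of $h'A$. The map $f$ fixes all the points $x^n\eta$, so it preserves each interval $[x^n\eta,x^{n+1}\eta)$. But it sends $\eta'$ to $x\eta'$, which lies in the next interval. This is a contradiction.\epf

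\begin{statement}{Lemma 6.}
Suppose that $x$ is not simple and $\Delta(x)=0$. Then $x$ is represented in an embedded $\pi_1$-injective one-holed torus $T\subset\Sigma$, and its cobracket in $Z(T)$ is zero.
\end{statement}

\pf Each $u\in\CC_1$ cancels with some $u'$, so by Lemma 3 it lies in an admissible subgroup. By Lemma 5, a single admissible subgroup $K$ contains $\CC_1$, and therefore all the crossing elements.

Let $\gamma\subset\Sigma$ and $\tilde\gamma\subset\Sigma_K$ be the images of $A$. An element of $G$ sending a point of $A$ to a point of $A$ is a power of $x$ or a crossing element, so it lies in $K$. Hence a thin regular neighbourhood of $\tilde\gamma$ maps homeomorphically to one of $\gamma$. Add to these two neighbourhoods the discs bounded by their null-homotopic boundary circles. The same circles are capped in both, so we obtain homeomorphic $\pi_1$-injective subsurfaces $\tilde S\subset\Sigma_K$ and $S\subset\Sigma$. Their groups are not abelian, whence
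$$-1=\chi(\Sigma_K)\leq\chi(\tilde S)=\chi(S)\leq-1.$$
So $S$ is a one-holed torus or a pair of pants.

We use the following remark. If no two boundary circles of a $\pi_1$-injective subsurface are isotopic in $\Sigma$, then it is isotopic to a subsurface with geodesic boundary. Two of its loops which are homotopic in $\Sigma$ then have the same geodesic, so they are homotopic in the subsurface.

Suppose that $S$ is a pair of pants. As in [11], we look at a simple subloop. Identify $\pi_1(S)$ with the stabilizer of the component of the preimage of $S$ that contains $A$; this group contains $\CC_1$. Take $u\in\CC_1$ with $t(u)$ least. It is represented by a simple subloop of $\gamma$, so it is a boundary class of $S$. All the translates of $A$ under $\pi_1(S)$ therefore have their endpoints on one side of $u$. By Lemma 1, an element $u'$ which cancels with $u$ cannot be conjugate to $u$ in $\pi_1(S)$, although it is in $G$. By the remark, two boundary circles of $S$ are isotopic. They bound an annulus outside $S$, and its union with $S$ is a one-holed torus.

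In both cases $\gamma$ lies in a $\pi_1$-injective one-holed torus $T$. By the remark, $Z(T)\to Z(\Sigma)$ is injective on classes, so the cobracket of $x$ vanishes in $T$ too.\epf

\heading{5. Syllables, turns and stretches}

In this section $\Sigma$ is a one-holed torus. Given an ordered basis $(a,c)$ of $G$, a reduced cyclic word which is not a power of $c$ has the form
$$y=a^{e_1}c^{n_1}a^{e_2}c^{n_2}\cdots a^{e_\lambda}c^{n_\lambda},\qquad e_k=\pm1,\quad n_k\in\mathbb Z,$$
with indices modulo $\lambda$. The factors $c^{n_k}$, possibly empty, are the \emph{syllables} of $y$. We name a syllable after the letters around it:
$$U_n:\ a\,c^n\,a,\qquad D_n:\ a^{-1}c^n\,a^{-1},\qquad M_n:\ a\,c^n\,a^{-1},\qquad N_n:\ a^{-1}c^n\,a.$$
The syllables $M_n$ and $N_n$ are the \emph{turns}; they have $n\neq0$. Two turns are \emph{adjacent} if they are consecutive syllables. We write $\lambda(y)$ for the number of syllables and $\tau(y)$ for the number of turns; both are zero for powers of $c$. We use repeatedly the following rule.

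\begin{itemize}
\item[(S)] Passing from $(a,c)$ to the basis $(ac^m,c)$ replaces each $U_n$ by $U_{n-m}$ and each $D_n$ by $D_{n+m}$, and leaves the turns unchanged.
\end{itemize}

\begin{statement}{Lemma 7.}
If $x$ is not a power of a primitive element, then in some basis $x$ has a turn of exponent $n$ with $|n|\geq2$, or two adjacent turns.
\end{statement}

\pf Suppose that in every basis all turns have exponent $\pm1$ and no two are adjacent.

We first show that $x$ has a turn in some basis. Otherwise, in every basis each letter occurs with a single sign. Choose a basis in which $x$ is shortest. We may assume that $x$ is a positive word; both letters occur in it. If all $n_k\geq1$, rule (S) shortens $x$. So some $n_k$ is zero, that is, $aa$ occurs. By symmetry $cc$ occurs, so some $n_k$ is at least $2$. But then $c$ occurs with both signs in the basis $(ac,c)$.

Now consider the periodic word $\cdots xxx\cdots$. A \emph{stretch} is a positive subword of length at least $3$ which contains both letters, and which is immediately preceded and followed by inverse letters.

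Stretches exist in some basis. Indeed, after inverting letters, $x$ has a turn $a^{-1}ca$. If this is not followed by $c^{-1}$, then $ca$ begins a stretch. If it is not preceded by $c^{-1}$, then $a^{-1}c$ ends a stretch for the basis $(a^{-1},c)$. And $c^{-1}a^{-1}cac^{-1}$ cannot occur, because it has two adjacent turns for the basis $(c,a)$.

Let $w$ be a shortest stretch among all bases. Exchanging the letters, we may assume that $w$ begins with $c$. All turns have exponent $\pm1$, so $w$ begins with $ca$, and it ends either with $ac$ followed by $a^{-1}$, or with $ca$ followed by $c^{-1}$. There are two cases.

\begin{enumerate}
\item \emph{$w$ does not contain $aa$.} Then $w=c\,a\,c^{n_1}a\cdots c^{n_h}a\,c^\delta$, with all $n_j\geq1$ and $\delta\in\{0,1\}$. Here $h\geq1$, since $ca$ is too short and $a^{-1}caca^{-1}$ has adjacent turns. Put $a'=ac$. By (S), the word $c\,a'c^{n_1-1}a'\cdots c^{n_h-1}a'c^\delta$ is a shorter stretch for $(a',c)$.

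\item \emph{$w$ contains $aa$.} Take the longest subword of $w$ which contains this occurrence and does not contain $cc$. It has the form $c\,a^{k_1}c\cdots a^{k_r}c\,a^\delta$, with all $k_i\geq1$, some $k_i\geq2$, and $\delta\in\{0,1\}$. If $\delta=1$, it is followed by $c^{-1}$. The power of $a$ just before it is either negative, or empty and between two letters $c$. If $\delta=0$, the same holds for the power of $a$ just after it. Put $c'=ca$ and apply (S) to the basis $(c,a)$. These neighbouring powers become or stay negative, so $c'a^{k_1-1}c'\cdots a^{k_r-1}c'a^\delta$ is a shorter stretch for $(c',a)$.
\end{enumerate}
Both cases contradict the choice of $w$.\epf

To \emph{lower} a turn of $x$ is to subtract $1$ from its exponent and then reduce the cyclic word. The next lemma is the part of the combinatorial description of $\Delta$ in [4] that we need.

\begin{statement}{Lemma 8.}
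Let $x$ be neither simple nor a proper power, with $\Delta(x)=0$, and fix a basis $(a,c)$. There is a set of turns of $x$, called active, such that
\begin{equation}
\sum_{\text{active }M}[v]=\sum_{\text{active }N}[v],
\end{equation}
where $v$ is the non-trivial word obtained by lowering the turn. All active turns have positive exponent, and the following turns are active:
\begin{enumerate}
\item every turn of exponent at least $2$;
\item every turn of exponent $1$ whose two neighbours are not turns and have exponents with positive sum;
\item every turn of exponent $1$ which is adjacent to a turn of exponent $1$ and to no turn of exponent $-1$.
\end{enumerate}
\end{statement}

\pf By (B), the Cayley tree of $(a,c)$ embeds equivariantly in $\HH$, with cyclic order $c,a,c^{-1},a^{-1}$ at each vertex. Its ends are the infinite reduced words, and they form the limit set of $G$. One side of $c$ contains the ends $c^ka^{-1}\cdots$ and the other contains the ends $c^ka\cdots$. The ends $c^ka^{-1}\eta$ are ordered first by $k$, and then by the beginning of $\eta$, as follows:
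\begin{equation}
c^{-1}a<c^{-2}a<\cdots<c^{-2}a^{-1}<c^{-1}a^{-1}<a^{-1}<ca^{-1}<c^2a^{-1}<\cdots<c^2a<ca.
\end{equation}

We apply Lemma 2, drawing the axes $B$ in the tree. If $B$ misses the axis of $c$, its two ends begin with the same word $c^ka^{\pm1}$, so it does not wind around $c$. The $\langle c\rangle$-orbits of the other axes correspond to the syllables of $x$. For $U$ and $D$ the two ends lie on different sides. The turns $M$ give one side and the turns $N$ give the other. Call a turn active if its axis winds around $c$. Since $c^{-1}x_B$ is obtained by lowering the turn, Lemma 2 gives (2).

By the symmetry $a\mapsto a^{-1}$, it is enough to examine a turn $M_n$. We may take $\xi^-=a^{-1}\eta^-$ and $\xi^+=c^na^{-1}\eta^+$. The inequality $c\xi^-<\xi^+$ fails if $n<0$ and holds if $n\geq2$. If $n=1$, it means $\eta^-<\eta^+$. The word $\eta^-$ begins with $c^{-m}a^{-1}$ if the preceding syllable is $U_m$, and with $c^{-m}a$ if it is $N_m$. The word $\eta^+$ begins with $c^{m}a^{-1}$ if the following syllable is $D_m$, and with $c^ma$ if it is $N_m$. The last two assertions now follow from (3).\epf

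\begin{statement}{Lemma 9.}
Let $x$ be neither simple nor a proper power, with $\Delta(x)=0$. Then $x$ is conjugate to $a^ib^j$ for some basis $(a,b)$ and some $i,j\geq2$.
\end{statement}

\pf \emph{Step 1. In every basis, all turns have exponent $\pm1$.}

Otherwise, after inverting $c$ if necessary, some turn has exponent at least $2$. The words $v$ in (2) with $\lambda(v)=\lambda(x)$ are exactly those which come from such turns. Lowering such an $M$ decreases the sum of the exponents of the turns $M$, while lowering such an $N$ preserves this sum. So none of these words occurs on both sides of (2), a contradiction.

\vskip0.2cm
\emph{Step 2. In every basis, adjacent turns have the same exponent.}

Two adjacent turns of opposite exponents, such as $aca^{-1}c^{-1}a$, spell five consecutive letters of a power of $z$, where $z$ is one of the two boundary elements $(aca^{-1}c^{-1})^{\pm1}$. So, in the tree, some axis $B$ follows the axis of $z$ along a finite segment of at least five edges. Now $z$ translates by four edges, and all ends other than its fixed points lie on one side of $z$. Hence $B$ winds around $z$, and the sum in Lemma 2 for $z$ is non-empty and has a single sign. This contradicts $\Delta(x)=0$.

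\vskip0.2cm
By Lemma 7 and Steps 1 and 2, we can fix a basis $(a,c)$ in which $x$ has two adjacent turns of exponent $1$. If $\lambda(x)=2$, then $x=aca^{-1}c=a^2(a^{-1}c)^2$ and we are done. So assume $\lambda(x)\geq3$.

\vskip0.2cm
\emph{Step 3. In this basis $\tau(x)=2$.}

Lowering a turn of exponent $1$ merges its two neighbours. Suppose that neither neighbour is a turn. If their exponents have non-zero sum, they merge into a turn and $\tau(v)=\tau(x)$. If the sum is zero, then $\lambda(v)\leq\lambda(x)-4$.

If a neighbour is a turn, then the lowered turn is active, by Step 2 and Lemma 8. The possibilities are
$$\begin{array}{lll}
U_nM_1N_1\to U_{n+1},\qquad & N_1M_1D_n\to D_{n+1},\qquad & N_1M_1N_1\to N_2,\\[2pt]
M_1N_1U_n\to U_{n+1}, & D_nN_1M_1\to D_{n+1}, & M_1N_1M_1\to M_2.
\end{array}$$
These give exactly the words of (2) with $\lambda(v)=\lambda(x)-2$ and $\tau(v)=\tau(x)-2$. So (2) remains true when it is restricted to them.

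By Step 1, a syllable $N_2$ can then occur only on the left of (2), and $M_2$ only on the right. Hence the third column does not occur. The adjacent turns of exponent $1$ therefore come in isolated pairs, of the form $U_mM_1N_1U_n$ or $D_mN_1M_1D_n$. Each pair gives one word $v_M$ on the left and one word $v_N$ on the right:
$$\begin{array}{c|c|c}
x & v_M & v_N\\ \hline
U_mM_1N_1U_n & U_{m+1}U_n & U_mU_{n+1}\\
D_mN_1M_1D_n & D_mD_{n+1} & D_{m+1}D_n
\end{array}$$

Let $y$ be a cyclic word with $\tau(y)>0$. Its turns cut its other syllables into \emph{runs}, of the form $U_{n_1}\cdots U_{n_h}$ or $D_{n_1}\cdots D_{n_h}$. Give a run the weight $n_1+2n_2+\cdots+hn_h$. Let $\Phi(y)$ be the total weight of the runs of $U$'s, minus the total weight of the runs of $D$'s. This number depends only on $[y]$.

If $\tau(x)>2$, then $\Phi$ is defined on all the words $v_M$ and $v_N$. The table shows that
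$$\Phi(v_N)-\Phi(v_M)=1$$
for every pair. There is at least one pair, so summing over the pairs contradicts the restricted form of (2). Thus $\tau(x)=2$.

\vskip0.2cm
\emph{Step 4. The words with two turns.}

After inverting $a$ if necessary, we have $x=ac^{n_1}\cdots ac^{n_h}\,aca^{-1}c$ with $h\geq1$. By (S) we may assume that the least $n_j$ is zero. As a cyclic word,
$$x=ca^{-1}\,ca^{k_1}ca^{k_2}\cdots ca^{k_r},\qquad k_i\geq0,\quad \max_i k_i\geq2.$$
If $r=1$, then $x=(ca^{-1})^2a^{k_1+1}$ and we are done. So let $r\geq2$.

The two turns are the first two letters $c$, and both are active. So (2) says that $ca^{k_1}\cdots ca^{k_r-1}$ is conjugate to $ca^{k_1-1}\cdots ca^{k_r}$. Put $(s_1,\ldots,s_r)=(k_1,\ldots,k_{r-1},k_r-1)$, with indices in $\mathbb Z/r$. Then for some $j$ the difference $s_{i+j}-s_i$ equals $-1$ for $i=1$, equals $1$ for $i=r$, and is zero otherwise.

These differences add up to zero along each orbit of $i\mapsto i+j$. So $1$ and $r$ lie in the same orbit, which is therefore the whole of $\mathbb Z/r$. Along this orbit $s_i$ drops by one just after $i=1$, rises by one just after $i=r$, and is otherwise constant. It follows that, for some $k\geq2$,
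$$k_1=k_r=k\qquad\mbox{and}\qquad k_i\in\{k-1,k\}\quad\mbox{for all }i.$$

Put $d=ca^{k-1}$. In the basis $(a,d)$,
$$x=d\,a^{-k}\,d\,a\,d^{m_1}a\cdots d^{m_g}a,\qquad g\geq1,\quad m_i\geq1.$$
This word has two turns, namely its first two letters $d$. With their neighbours they read $U_{m_g}M_1D_0$ and $D_0N_1U_{m_1}$, so both are active by Lemma 8. By (2), the words
$$a^{1-k}\,d\,a\,d^{m_1}\cdots a\,d^{m_g}\qquad\mbox{and}\qquad a^{1-k}\,d^{m_1}a\cdots d^{m_g}a\,d$$
are conjugate. Both are cyclically reduced and contain a single block of letters $a^{-1}$, so they are equal. Thus $(1,m_1,\ldots,m_g)=(m_1,\ldots,m_g,1)$, and all the $m_i$ equal $1$. Therefore $x=da^{-k}(da)^{g+1}$, which is conjugate to $(da)^{g+2}(a^{-1})^{k+1}$. Since $(da,a^{-1})$ is a basis, the lemma is proved.\epf

\heading{6. The main results}

\begin{statement}{Theorem 1.}
Let $\Sigma$ be any connected oriented surface. A non-trivial free homotopy class of loops on $\Sigma$ has cobracket zero if and only if it is a power of a simple class, or the class of $a^ib^j$ for a dual pair $a,b$ and integers $i,j\geq2$.
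\end{statement}

\pf Write the class as $[x^p]$, with $p\geq1$ and $x$ not a proper power. Suppose that $\Delta(x^p)=0$ and that $x$ is not simple. Then $\CC_p$ is not empty and its elements cancel, so $p=1$ by Lemma 4. By Lemma 6, $x$ lies in an embedded one-holed torus and has cobracket zero there. By Lemma 9 and (B), it is the class of $a^ib^j$ for a dual pair $a,b$ and $i,j\geq2$.

The converse is known. For powers of simple classes it follows from (1). For $a^ib^j$ it is due to Chas [4, Example 5.7]: this class has a representative with $(i-1)(j-1)$ double points, which gives
$$\Delta(a^ib^j)=\pm\sum_{k=1}^{i-1}\sum_{l=1}^{j-1}\Big([a^kb^l]\otimes[a^{i-k}b^{j-l}]-[a^{i-k}b^{j-l}]\otimes[a^kb^l]\Big).$$
The substitution $(k,l)\mapsto(i-k,j-l)$ shows that this sum is zero.\epf

In genus zero there are no dual pairs, and we recover the theorem of [11].

\begin{statement}{Theorem 2.}
Let $\Sigma$ be any connected oriented surface, and let $x$ be a non-trivial class which is not a proper power. Then
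$$\|\Delta(x^p)\|=2p^2\si(x)\qquad\mbox{for every }p\geq2.$$
In particular, a non-trivial class $y$ is a power of a simple class if and only if $\Delta(y^2)=0$.
\end{statement}

\pf The sum (1) has $2p\si(x)$ summands, each with coefficient $\pm p$. By Lemma 4 no two of them cancel. For the last assertion, write $y=x^m$ and take $p=2m$.\epf

The range $p\geq2$ is optimal on every surface with non-abelian fundamental group, even in genus zero. Take two elements of $G$ with crossing axes. High powers $a,b$ of them are a basis of a Schottky subgroup $H$ such that $\Sigma_H$ is a one-holed torus. The element $x=a^2b^2$ is neither primitive nor a proper power in $H$, so by (A) and (C) it is not a proper power in $G$. The double point of its geodesic in $\Sigma_H$ gives two elements of $\CC_1$ which cancel. Hence $\|\Delta(x)\|<2\si(x)$.

\heading{References}

\begingroup
\setlength{\parindent}{0pt}
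\setlength{\parskip}{4pt}

[1] Baumslag, Gilbert, Residual nilpotence and relations in free groups, J. Algebra 2 (1965), 271--282.

[2] Cahn, Patricia, A generalization of the Turaev cobracket and the minimal self-intersection number of a curve on a surface, New York J. Math. 19 (2013), 253--283.

[3] Casson, Andrew J. and Gordon, Cameron McA., Reducing Heegaard splittings, Topology Appl. 27 (1987), 275--283.

[4] Chas, Moira, Combinatorial Lie bialgebras of curves on surfaces, Topology 43 (2004), 543--568.

[5] Chas, Moira and Kabiraj, Arpan, Turaev cobracket, synthetic geometry and applications, arXiv:2610.17235 (2026).

[6] Chas, Moira and Krongold, Fabiana, Algebraic characterization of simple closed curves via Turaev's cobracket, J. Topol. 9 (2016), 91--104.

[7] Farb, Benson and Margalit, Dan, A Primer on Mapping Class Groups, Princeton University Press, 2012.

[8] Freedman, Michael, Hass, Joel and Scott, Peter, Closed geodesics on surfaces, Bull. London Math. Soc. 14 (1982), 385--391.

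[9] Goldman, William M., Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. 85 (1986), 263--302.

[10] Jaco, William, Adding a 2-handle to a 3-manifold: an application to property R, Proc. Amer. Math. Soc. 92 (1984), 288--292.

[11] Le Donne, Attilio, On Lie bialgebras of loops on orientable surfaces, J. Knot Theory Ramifications 17 (2008), 351--359; arXiv:math/0510659.

[12] Leininger, Christopher J. and Reid, Alan W., The co-rank conjecture for 3-manifold groups, Algebr. Geom. Topol. 2 (2002), 37--50.

[13] Louder, Larsen, Scott complexity and adjoining roots to finitely generated groups, Groups Geom. Dyn. 7 (2013), 451--474.

[14] Louder, Larsen and Wilton, Henry, Negative immersions for one-relator groups, Duke Math. J. 171 (2022), 547--594; arXiv:1803.02671.

[15] Newman, B. B., Some results on one-relator groups, Bull. Amer. Math. Soc. 74 (1968), 568--571.

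[16] Przytycki, J\'ozef H., Incompressibility of surfaces after Dehn surgery, Michigan Math. J. 30 (1983), 289--308.

[17] Turaev, Vladimir G., Skein quantization of Poisson algebras of loops on surfaces, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\endgroup

\end{document}
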